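\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\def\F{\mathbb F}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\Q{\mathbb Q}
\def\C{\mathbb C}\def\R{\mathbb R}\def\K{\mathbb K}
\def\A{\mathcal A}\def\B{\mathcal B}\def\G{\mathcal G}\def\W{\mathcal W}
\def\ii{\mathrm i}\def\ee{\mathbf e}\def\vt{\vartheta}
\def\pf{\noindent{\it Proof.\ }}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\begin{document}

\begin{center}
{\Large The Existence of Recurrences for Definite\\[3pt]
Hypergeometric and $q$-Hypergeometric Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The terms on which Zeilberger's algorithm terminates were determined by Abramov, and in the $q$-case by Chen, Hou and Mu. These criteria do not tell whether a definite sum satisfies a recurrence, which can happen even though the algorithm fails. We prove that a linear combination of definite single sums satisfies a linear recurrence with polynomial coefficients if and only if partial fractions, subdivisions of the ranges and affine changes of variable turn it into sums of proper terms. This holds for $q$-hypergeometric terms with $q$ an indeterminate, and for ordinary terms with algebraic coefficients and rational factorial parameters. The denominators are arbitrary. As a consequence, we obtain algorithms that decide the existence of a recurrence, the existence of a closed form, and all identities between such sums.
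\end{abstract}

\section{Introduction}

Zeilberger's algorithm and its $q$-analogue \cite{PWZ,WZ} are the standard tools for finding a recurrence for a definite sum such as
$$S(n)=\sum_{k=0}^nT(n,k),$$
where $T$ is a hypergeometric or $q$-hypergeometric term. They search for a {\it $Z$-pair}. This consists of a nonzero recurrence operator $L$ in $n$, whose coefficients are polynomials in $n$ (or $q^n$), and a term $T'$ such that
$$LT(n,k)=T'(n,k+1)-T'(n,k).$$
Wilf and Zeilberger \cite{WZ} proved that proper terms have $Z$-pairs. The terms having a $Z$-pair were characterized by Abramov \cite{Ab} in the ordinary case and by Chen, Hou and Mu \cite{CHM} in the $q$-case. Criteria are now also known for mixed terms \cite{CCFFL}, for P-recursive summands \cite{Du} and for multivariate rational functions \cite{CDF}.

All these results concern the summand. They leave open the question for which the algorithm was designed, namely whether $S(n)$ satisfies a recurrence. For instance, the summand of
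\begin{equation}\label{intro}
\sum_{k=0}^n\binom nk\frac{k^2}{k^2+(n-k)^2}=2^{n-1}\qquad(n\ge1)
\end{equation}
has no $Z$-pair, and the identity comes from the symmetry $k\mapsto n-k$. Symmetries were brought into creative telescoping by Paule \cite{Paule} and applied to rational sums by Le \cite{Le}. The closest earlier work is that of van Hoeij \cite{vH}, who proposed a conjecture aimed at an algorithm for definite sums of rational functions and showed that such a sum need not satisfy any recurrence. Schneider \cite{Sch} deduced algebraic independence of sums from the failure of telescoping, but there the upper limit is independent of the parameter. To our knowledge, no decision procedure for definite sums was known, even for rational summands.

In this paper we prove that telescoping and changes of variable account for all recurrences. {\it A linear combination of definite single sums satisfies a recurrence if and only if, on each residue class of $n$ to a suitable modulus, it can be turned into sums of proper terms by partial fractions, subdivisions of the ranges and affine changes of the summation variable.} The condition is decidable, and hence so is every identity between such sums. In the $q$-case we require $q$ to be an indeterminate. In the ordinary case we require algebraic coefficients and rational parameters in the rising factorials, which covers all summands built from binomial coefficients, factorials, powers and rational functions over $\overline\Q$. Algebraic values of $q$ and irrational parameters in ordinary factorials are not treated.

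We start by decomposing a combination of sums into proper sums and a {\it reduced family}, in which no change of variable can bring two poles together. The main task is to show that the sum of a nonempty reduced family cannot vanish. For this we isolate a single value of $k$ at which the summands are singular, and then rule out cancellation between different products of factorials. In the $q$-case the singularities are poles in $q$ near a root of unity. In the ordinary case they are powers of a prime in the denominators. The criterion follows in Section~\ref{sec-main}, and the last section gives the algorithm and two examples.

\section{Reduced Decomposition}\label{sec-red}

We treat two cases together. In the {\it ordinary case}, $\F=\overline\Q$, the letters $x,y$ stand for $n,k$, and
$$[c]_m=c(c+1)\cdots(c+m-1),\qquad c\in\Q\setminus\{0,-1,-2,\dots\}.$$
In the {\it $q$-case}, $\F$ is the algebraic closure of a rational function field $\Q(q,t_1,\dots,t_r)$, the letters $x,y$ stand for $q^n,q^k$, and
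$$[c]_m=(1-c)(1-cq)\cdots(1-cq^{m-1}),\qquad c\in\F^*\setminus\{1,q^{-1},q^{-2},\dots\}.$$
In the $q$-case, an element of $\F^*$ is called {\it special} if some positive power of it lies in $q^\Z$.

A {\it term} is an expression $T=R(x,y)H(n,k)$ with $R\in\F(x,y)$ and
\begin{equation}\label{term}
H=\alpha^n\beta^kq^{Q(n,k)}\prod[c]_{\lambda(n,k)+d}^{\,e}.
\end{equation}
Here $\alpha,\beta\in\F^*$, and the product is finite. Each factor has its own parameter $c$, integers $d,e$ and nonzero integral linear form $\lambda=an+bk$. Further, $Q=Q_{11}\binom n2+Q_{12}nk+Q_{22}\binom k2$ has integer coefficients, and $q^Q$ is omitted in the ordinary case. This is the shape given by the Ore--Sato theorem \cite{AP} and its $q$-analogue \cite{CHM}.

A {\it definite sum} is a sequence $\sum_{k\in I(n)}T(n,k)$, where
$$I(n)=\{k\in\Z:\ \rho n+\sigma\le k\le\rho'n+\sigma'\},\qquad\rho,\rho',\sigma,\sigma'\in\Q.$$
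We always assume that it is defined for large $n$: on the range, the subscripts in \eqref{term} are nonnegative and the denominator of $R$ does not vanish. Its {\it slope interval} is the open interval $J=(\rho,\rho')$. If $\rho=\rho'$, then on residue classes of $n$ the sum consists of finitely many univariate terms. To {\it trim} a sum is to split off a bounded number of summands at its ends.

A sequence is {\it holonomic} if for large $n$ it satisfies a nontrivial homogeneous linear recurrence with coefficients in $\F[x]$. Holonomic sequences are effectively closed under addition, restriction to residue classes and interlacing.

The {\it poles} of $R$ are the roots in $\overline{\F(x)}$ of its denominator, regarded as a polynomial in $y$. In the $q$-case the root $0$ is ignored. A pole is {\it proper} if it has the form $bx+\gamma$ (ordinary case) or $\gamma x^b$ ($q$-case) with $b\in\Q$ and $\gamma\in\F$. A term or a sum is proper if all poles of $R$ are proper. Univariate terms count as proper sums.

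\begin{lem}\label{proper}
A proper sum is holonomic, and a recurrence for it can be computed.
\end{lem}
\pf The construction of Wilf and Zeilberger \cite{WZ} gives a $Z$-pair $(L,T')$ in which $T'$ is an $\F(x)$-linear combination of shifts of $T$. Restrict $n$ to a residue class, cut the range at the slopes $b$ of the poles, and trim the parts so that all shifts of $T$ that occur are defined on them. Summation shows that $L$ maps each part to a finite sum of univariate terms. \qed

Let $\G$ be the group of substitutions
$$k\mapsto g(n,k)=g_1k+g_2n+g_3,\qquad g_1\in\Q^*,\quad g_2,g_3\in\Q.$$
It acts on slopes by $\rho\mapsto g_1\rho+g_2$. Let $\W$ be $\overline{\F(x)}$ in the ordinary case, and $\overline{\F(x)}^{\,*}$ modulo roots of unity in the $q$-case. Then $\G$ acts on $\W$ by
$$g\eta=g_1\eta+g_2x+g_3\qquad\mbox{or}\qquad g\eta=\eta^{g_1}x^{g_2}q^{g_3},$$
respectively. The action commutes with conjugation over $\F(x)$, and it is free on improper elements.

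\begin{defi}
An overlap between two definite sums $(R_iH_i,I_i)$ and $(R_jH_j,I_j)$, possibly the same, is an element $g\in\G$ that takes an integer value at some integer point, maps $J_i$ to an interval meeting $J_j$, and maps an improper pole of $R_i$ to a pole of $R_j$ in $\W$.
\end{defi}

We call $H$ {\it standard} if its forms $\lambda$ are primitive, its pairs $(\lambda,c)$ are distinct, and its constants are normalized as follows. In the ordinary case $0<c\le1$. In the $q$-case $c,\alpha,\beta$ lie in a fixed set of representatives of $\F^*/q^\Z$ containing $q$. After trimming, the multiplication formulas for $[c]_m$ make $H$ standard, at the cost of a rational factor with proper zeros and poles. For standard $H$, let $\bar H$ be the expression obtained by replacing every $d$ by $0$. Note that $\lambda(1,\rho)>0$ for $\rho\in J$. So distinct primitive forms belonging to the same slope interval are not proportional.

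\begin{defi}
A finite family of definite sums $(T_i,I_i)$, $T_i=R_iH_i$, is reduced if
\begin{itemize}
\item[\rm(i)] each $H_i$ is standard, and each $R_i$ has a pole but no proper pole;
\item[\rm(ii)] the $J_i$ are nonempty, have integer endpoints, and are pairwise equal or disjoint;
\item[\rm(iii)] every overlap is the identity;
\item[\rm(iv)] if $i\ne j$, $J_i=J_j$ and $R_i,R_j$ have a common pole, then $\bar H_i\ne\bar H_j$;
\item[\rm(v)] in the $q$-case, a quotient $\alpha_i/\alpha_j$ or $\beta_i/\beta_j$ is special only if it equals $1$.
\end{itemize}
The sum of the family is $\sum_i\sum_{k\in I_i(n)}T_i(n,k)$.
\end{defi}

By {\it elementary operations} we mean splitting or combining summands additively, dividing a range into intervals or residue classes, and reindexing by affine substitutions.

\begin{theo}\label{decomp}
Let $S$ be a linear combination of definite sums. There is $D\ge1$ such that, for each $0\le r<D$, elementary operations transform $S(Dn+r)$ into a combination of proper sums plus the sum of a reduced family.
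\end{theo}
\pf By partial fractions in $y$, we may set aside proper sums and assume that the poles of each summand form one conjugacy class of improper elements. Let $Z$ be its image in $\W$. Choose a representative $Z_0$ in each $\G$-orbit of such sets. For each sum choose $g$ with $gZ=Z_0$, and put $\kappa=g(n,k)$.

The stabilizer of $Z_0$ acts freely on a finite set, so it is finite. It is therefore trivial or generated by a reflection $\iota:\kappa\mapsto b_0n+b_1-\kappa$. In the latter case we cut the range at $\kappa=b_0n/2$ and replace $g$ by $\iota g$ on the lower part. Then all $\kappa$-slopes belonging to $Z_0$ exceed $b_0/2$.

Choose positive integers $E,D$ such that all $E/g_1$ and $Dg_2/E$ are integers. For $n=Dn'+r$, the variable $\kappa$ runs through finitely many cosets $E\Z+\gamma$ with $0\le\gamma<E$, and these do not depend on $n'$. Split the sums accordingly and put $\kappa=Ek'+\gamma$. An overlap between the new sums, written in terms of $\kappa$, stabilizes some $Z_0$. The slopes exclude $\iota$. So the overlap is $k'\mapsto k'+(\gamma-\gamma')/E$, and integrality forces $\gamma=\gamma'$. This gives (iii).

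Take $D$ so divisible that the new slope intervals have integer endpoints, and cut at all these endpoints to get (ii). Trim the sums and make the $H_i$ standard. In the $q$-case, replacing $(D,E)$ by $(sD,sE)$ raises the $\alpha_i,\beta_i$ to the power $s$ modulo $q^\Z$, so a suitable $s$ gives (v). Finally, trim the sums with the same $J_i$ and $\bar H_i$ to a common range, add them, and remove the proper parts by partial fractions. This gives (i) and (iv) and creates no overlap. \qed

The next lemma reduces recurrences to identities.

\begin{lem}\label{shift}
If the sum of some nonempty reduced family is holonomic, then the sum of some nonempty reduced family vanishes for all large $n$.
\end{lem}
\pf We first show that only finitely many shifts $n\mapsto n+t$ of one member have an overlap with a given member. Otherwise there are poles $\eta,\vt$ such that, for infinitely many $t$, a conjugate of the $t$-th shift of $\vt$ equals $g^{(t)}\eta$ with $g^{(t)}$ an overlap. Then some nontrivial shift preserves the $\G$-orbit of the conjugacy class of $\eta$.

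In the $q$-case, take $s$ sufficiently divisible. Consider the points of $\F^*$ over which $\F(x,\eta^s)$ is ramified or $\eta$ has a zero or a pole. This finite set depends only on the orbit. It is invariant under a nontrivial shift, so it is empty. Hence $\eta=\gamma x^b$, a contradiction.

In the ordinary case the same argument, applied to finite branch points and poles, shows that $\eta$ is a polynomial. It satisfies $\eta(x+t)=g_1\eta+g_2x+g_3$ for some $t\ne0$ and $g\in\G$. An improper linear polynomial has irrational slope and satisfies no such equation. In higher degree we get $g_1=1$ and $\deg\eta=2$. Then $g_1^{(t)}$ is constant and $|g_2^{(t)}|\to\infty$, so the slope intervals do not meet for large $|t|$. This is again a contradiction.

A holonomic sequence $S$ satisfies a nontrivial recurrence $\sum_ta_t(x)S(n+tD)=0$ for every $D\ge1$. For large $D$, the sums of $a_t(x)T_i(n+tD,k)$ over $I_i(n+tD)$ with $a_t\neq0$ form a reduced family. \qed

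The following notation is used in the next two sections. Given a reduced family, choose a member $i_0$ and a pole $\eta$ of $R_{i_0}$. Let $p\in\F[x,y]$ be irreducible with $p(x,\eta)=0$. Put $J=J_{i_0}$ and
$$\A=\{i:\ J_i=J\mbox{ and $\eta$ is a pole of }R_i\}.$$
For $i\in\A$ we write
\begin{equation}\label{polar}
T_i=p^{-e_i}r_i\bar H_i,
\end{equation}
where $e_i\ge1$ and $p$ divides neither the numerator nor the denominator of $r_i\in\F(x,y)$. By (iv), these $\bar H_i$ are distinct. Condition (iii) has the following consequence.
\begin{itemize}
\item[$(*)$] Let $g\eta$ be a pole of $R_j$. If $(n,k)\in\Z^2$, $n$ is large, $k/n$ lies in a fixed compact subset of $J$, and $g(n,k)\in I_j(n)$, then $g$ is the identity and $J_j=J$.
\end{itemize}

\section{Reduced Sums in the $q$-Case}

Suppose that the sum of a nonempty reduced family vanishes for large $n$. Choose any $(i_0,\eta)$, and let $\A_0$ consist of the $i\in\A$ with the largest $e_i$. For $\lambda=an+bk$ put $w_\lambda=x^ay^b$.

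Give $t_1,\dots,t_r$ algebraically independent complex values. The finitely many constants of the family, including the coefficients of the irreducible factors of the denominators, become algebraic functions of $q$. We put
$$q=\zeta e^h,\qquad\hbar=Nh,$$
where $\zeta$ is a root of unity of large odd order $N$, and we choose compatible branches. For all but finitely many $\zeta$, the nonzero constants are holomorphic and nonzero at $h=0$, and distinct poles remain distinct there. By the Bertini--Noether theorem, we may also assume that at $h=0$ the polynomial $p$ defines an irreducible curve $C\subset(\C^*)^2$, on which the $r_i$ are nonzero rational functions. Since $\eta$ is improper, the Newton polygon of $p$ is two-dimensional. Thus no nontrivial monomial is constant on $C$. We write $x=e^u$ and $y=e^v$.

\begin{lem}\label{zeta}
For large $N$ the following hold at $h=0$.
\begin{itemize}
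\item[\rm(1)] If one of $c$, $c/c'$, $\alpha_i/\alpha_j$, $\beta_i/\beta_j$ becomes a root of unity, then it is special.
\item[\rm(2)] For each pair $(\lambda,c)$ occurring in $\A_0$, there is a smooth point of $C$ at which $w_\lambda$ is a local coordinate, the $r_i$ are regular, $(cw_\lambda)^N=1$, and $(c'w_{\lambda'})^N\ne1$ for all pairs occurring in $\A_0$ with $\lambda'\ne\lambda$.
\end{itemize}
\end{lem}
\pf If an irreducible curve in $(\C^*)^2$ is not a torsion translate of a subtorus, then the number of its torsion points is bounded in terms of its degree \cite{BS}. Applied to the curves parametrized by $(q,c)$, $(q,c/c')$ and so on, this gives (1). There are at least $N-O(1)$ points of $C$ with $(cw_\lambda)^N=1$. Applied to the images of $C$ under $(cw_\lambda,c'w_{\lambda'})$, the same theorem shows that only $O(1)$ of them violate the last condition in (2). The other conditions also exclude $O(1)$ points. \qed

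\begin{lem}\label{logs}
Let $X,Y$ be nonzero rational functions on $C$. If $\log X\,du+\log Y\,dv=0$ for some local branches, then these branches are zero.
\end{lem}
\pf The divisors of $x$ and $y$ on the smooth completion of $C$ are linearly independent. Taking residues, we see that $du,dv$ are linearly independent over $\C$. Continuation around a zero or pole of $X$ or $Y$ would give a linear relation between them. So $X,Y$ are constant, and the assertion follows. \qed

We next locate poles of the summands as functions of $q$. For irrational $\rho\in J$, the exponential sum $p(e^u,e^{\rho u})$ at $h=0$ has at least two frequencies, so it has a zero $u\ne0$. On a branch of $C$ through the corresponding point, $v/u$ is nonconstant. Hence infinitely many points of this branch have $v/u\in J$. Choose one of them as a base point, such that $d(v/u)\neq0$, all $(cw_\lambda)^N\ne1$, all poles are holomorphic and nonzero functions of $(u,h)$, the $r_i$ are regular, and the leading coefficients in $y$ of the denominators are nonzero. After replacing $\eta$ by a conjugate, we may write $\eta=e^{v(u,h)}$ near this point.

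Let $J'\subset J$ be a small compact neighborhood of the slope of the base point. For $P=(n,k)\in N\Z^2$ with $n$ large and $k/n\in J'$, the implicit function theorem solves $v(u,u/n)=(k/n)u$ in the form $u=U(k/n,1/n)$ with $U$ holomorphic. At $h=h_P:=u/n$ we have $q^n=e^u$, $q^k=e^v$ and $p(q^n,q^k)=0$.

Call $P$ {\it good} if at $h_P$ no factorial in the sum vanishes, and all summands $T_j(n,k')$ are holomorphic except the $T_i(P)$ with $i\in\A$. Multiplying the vanishing sum by a power of $p(q^n,q^k)$, we obtain
\begin{equation}\label{qrel}
\sum_{i\in\A_0}r_i\bar H_i(P)=0\quad\mbox{at }h=h_P,\qquad\mbox{for good }P.
\end{equation}

\begin{lem}\label{good}
Let $\rho$ be a rational interior point of $J'$, and let $B\ge1$. There are points $P=(n,k)$ with $n\to\infty$ and $k/n\to\rho$ such that all points of $P+N\{0,\dots,B\}^2$ are good.
\end{lem}
\pf If $P$ is not good, then $q^{k'}=\vt$ at $h_P$ for an integer $k'=O(n)$, where $\vt$ is a pole or some $1/c$. Since $k'h_P$ is bounded, it is the value of one of finitely many functions $\log\vt+2\pi\ii t/N$ with $t\in\Z$. Thus $k'=n\psi(k/n,1/n)$ for one of finitely many holomorphic functions $\psi$.

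Suppose first that $\psi$ is affine with rational coefficients. Then $k'=g_1k+g_2n+g_3$, and $\log\vt+2\pi\ii t/N=g_1v+g_2u+g_3h$ identically. If $\vt=1/c$, then $g_1=g_2=0$ and $1-cq^{k'}$ is identically zero, so this factor does not occur. If $\vt$ is a pole of $R_j$, then $g_1\neq0$, and $(*)$ gives $k'=k$ and $J_j=J$. Hence $\vt=\eta$ and $j\in\A$. So such a $\psi$ does not prevent $P$ from being good.

For any other $\psi$, let $\psi_s$ be its homogeneous parts at $(\rho,0)$. On a line $k=\rho n+j$ we have
$$f(n):=n\psi(k/n,1/n)=\sum_{s\ge0}\psi_s(j,1)n^{1-s}.$$
Suppose that $f(n)\in\Z$ on a set of positive upper density. For some fixed $t\ge1$, the difference $f(n+t)-f(n)$ is then an integer infinitely often, so $t\psi_0\in\Z$. Now $f(n)-\psi_0n$ converges and lies in $t^{-1}\Z$ infinitely often, so it is a rational constant. If this happened for infinitely many rational $j$, then $\psi$ would be affine with rational coefficients.

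Hence, on all but finitely many of these lines, the points that are not good have density zero. It suffices to let $P$ run along a line with $j\in N\Z$ large. \qed

We expand \eqref{qrel} to all orders in $h$. Expansions of this kind at roots of unity are well known; see, for example, \cite{GZ}. With $f(t)=\log(1-e^t)$, a primitive $f^{(-1)}$ and the Bernoulli numbers $B_j$, define the formal series
$$\Phi(t)=\sum_{j\ge0}\frac{B_j}{j!}\hbar^{j-1}f^{(j-1)}(t),$$
$$\hat H=\alpha^{u/h}\beta^{v/h}\exp\big(hQ(u/h,v/h)\big)\prod_{(\lambda,c)}\prod_{r=0}^{N-1}\exp\Big(e\,\Phi\big(\log(cq^r)+\lambda(u,v)\big)\Big).$$
Then $\hat H$ is $\exp(V(u,v)/h)$ times an invertible power series in $h$ with holomorphic coefficients. Differentiation gives
\begin{equation}\label{curv}
N\,dV=\log X\,du+\log Y\,dv,
\end{equation}
where, with the constants evaluated at $h=0$,
$$X=(\alpha x^{Q_{11}}y^{Q_{12}})^N\prod(1-c^Nw_\lambda^N)^{ae},\qquad
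Y=(\beta x^{Q_{12}}y^{Q_{22}})^N\prod(1-c^Nw_\lambda^N)^{be}.$$
These are curvatures in the sense of \cite{DV}. A {\it variant} of $\hat H$ is its product with $\exp(A/h+2\pi\ii(j_1u+j_2v)/\hbar)$, where $A\in\C$ and $j_1,j_2\in\Z$. Formula \eqref{curv} also holds for variants.

\begin{lem}\label{asym}
Let $i\in\A_0$, and let $J'$ be small. There are $A_i\in\C$, a nonzero formal Puiseux series $C_i(h)$, and a finite product $\Theta_i$ of factors $(1-e^{A/h}\omega(h))^{\pm1}$, with $A\ne0$ and $\omega$ holomorphic and nonzero at $0$, such that
$$\bar H_i(P)/\Theta_i(h)\sim e^{A_i/h}C_i(h)\hat H_i$$
to all orders at $h=h_P$, uniformly for good $P$ as $n\to\infty$.
\end{lem}
\pf Since $N$ is odd, $\zeta^{Q(P)}=1$. Each $[c]_{\lambda(P)}$ is a product of $N$ products $\prod_{j<m}(1-e^{\gamma+j\hbar})$, where $m=\lambda(P)/N$ and $\gamma=\log(cq^r)$. On a large disc, $1-e^t$ is a holomorphic unit times finitely many factors $t-w$ with $w\in2\pi\ii\Z$. The Euler--Maclaurin formula applies to the logarithm of the unit. A factor $t-w$ contributes
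$$\hbar^m\,\Gamma(s+m)/\Gamma(s),\qquad s=(\gamma-w)/\hbar.$$
Let $z$ be the limit of $s/m$ at the base point. By the choice of that point, $z\ne-1$.

If $z\notin(-\infty,0]$, Stirling's series applies to both gamma functions. If $z<-1$, it applies to the equal quotient $(-1)^m\Gamma(1-s)/\Gamma(1-s-m)$. If $-1<z<0$, we first reflect $\Gamma(s)$, which produces a factor $1-e^{2\pi\ii s}$ of the stated form. If $z=0$, then $c$ is special by Lemma~\ref{zeta}, and $s$ is a rational constant that is not a pole of $\Gamma$.

In all cases the upper endpoint contributes $\exp\Phi(\gamma+m\hbar)$, and the remaining factors depend only on $h$ and have the stated form. Since $m\in\Z$, a change of the branch of $f$ affects only these factors. \qed

\begin{lem}\label{formal}
Let $\emptyset\ne\B\subseteq\A_0$, and choose variants $\hat H_i$, $i\in\B$, whose exponents $V_i$ agree on $C$. Then the series $r_i\hat H_i$, restricted to $v=v(u,h)$, are linearly independent over the field of Puiseux series in $h$.
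\end{lem}
\pf Take a relation $\sum C_i(h)r_i\hat H_i=0$ with minimal support. We may assume that its support is $\B$ and that $1\in\B$. Clearly $|\B|\ge2$.

By \eqref{curv} and Lemma~\ref{logs}, both partial derivatives of $V_i-V_1$ vanish on $C$. In particular $X_i=X_1$ and $Y_i=Y_1$ on $C$. Compare orders at the point of Lemma~\ref{zeta}(2). We find that, for each $(\lambda,c)$, the total exponent of the factors $[c']_\lambda$ with $c'^N=c^N$ at $h=0$ is independent of $i$. So $X_i/X_1$ and $Y_i/Y_1$ are constant multiples of monomials, and they equal $1$ on $C$. By Lemma~\ref{zeta}(1) and (v), the $\bar H_i$ have the same $Q,\alpha,\beta$. Moreover $V_i=V_1$ identically. Since the $\bar H_i$ are distinct, the exponent of some $[c]_\lambda$ depends on $i$.

Divide the relation by $\hat H_1$ and continue it, coefficient by coefficient in $h$, along $C$ towards the point of Lemma~\ref{zeta}(2) for this pair. For a suitable $r$, the functions $t=\log(cq^rw_\lambda)$ and $h$ are coordinates on the surface $p=0$, centered at this point. The singular factors there come from the $c'$ considered above. Each such $c'/c$ is special, so the argument of the singular $\Phi$ is $t+s_{c'}\hbar$ modulo $2\pi\ii\Z$, with $s_{c'}\in\Q$. The $s_{c'}$ are distinct modulo $\Z$, because the $c'$ are distinct modulo $q^\Z$.

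Now $f(t)-\log t$ is holomorphic at $0$, and the series $\Phi$ formed with $\log t$ is Stirling's series for $\log(\hbar^{z-1/2}\Gamma(z)/\sqrt{2\pi})$, where $z=t/\hbar$. Let $\Gamma_i(z)$ be the expansion at infinity of $\prod_{c'}\Gamma(z+s_{c'})^{e_{i,c'}-e_{1,c'}}$, where $e_{i,c'}$ is the exponent of $[c']_\lambda$ in $\bar H_i$. The exponents in this product sum to zero, so $\Gamma_i$ is a Puiseux series in $1/z$. As the terms in $1/h$ cancel, the relation becomes
$$\sum_{i\in\B}\tilde C_i(h)\,\Gamma_i(t/\hbar)\,f_i(t,h)=0,\qquad f_i\in\C[[t,h]],$$
with Puiseux series $\tilde C_i$.

Each homogeneous component in $(t,h)$ is a relation between the $\Gamma_i$ over $\C[z]$. Distinct $\Gamma_i$ are hypergeometric in $z$ and have nonrational quotients, so they are linearly independent over $\C(z)$; see \cite[Chapter 8]{PWZ}. Thus the part of the relation with $\Gamma_i=1$ vanishes by itself. Continuing it back contradicts minimality. \qed

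\begin{theo}\label{qthm}
In the $q$-case, the sum of a nonempty reduced family does not vanish for all large $n$.
\end{theo}
\pf Clear the denominators of the $\Theta_i$ in \eqref{qrel} and multiply out. Formal finite sums $\sum_A\omega_A(h)e^{A/h}$ form an integral domain. So each $i\in\A_0$ yields a nonempty finite set of summands with expansions $e^{A/h}C_{i,A}(h)r_i\hat H_i$, where the $A$ are distinct and $C_{i,A}\ne0$.

Group the summands whose exponents $A+V_i$ agree on $C$ modulo $\frac{2\pi\ii}N(\Z u+\Z v)$. No $i$ occurs twice in a group, since $du$ and $dv$ are independent. At our points $\exp(2\pi\ii u/\hbar)=\exp(2\pi\ii v/\hbar)=1$, so we may pass to variants and apply Lemma~\ref{formal}. The sum of a group is therefore
$$e^{W(u)/h}h^\kappa\big(\phi(u)+o(1)\big),$$
where $\kappa\in\Q$ and $\phi\not\equiv0$ is holomorphic.

Put $\Lambda(s)=W(U(s,0))/U(s,0)$. Then $W(u)/h=n\Lambda(k/n)+\Lambda_1(k/n)+O(1/n)$ with $\Lambda_1$ holomorphic. Let $k/n\to\rho$, where $\phi(U(\rho,0))\ne0$. The ratio of the values of the group at $P+N(j_1,j_2)$ and at $P$ tends to
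$$\exp\big(Nj_1(\Lambda(\rho)-\rho\Lambda'(\rho))+Nj_2\Lambda'(\rho)\big).$$
If two groups gave the same character of $\Z^2$ for all $\rho$, their exponents would agree modulo $\frac{2\pi\ii}N(\Z u+\Z v)$. By analyticity, we can thus choose a rational $\rho$ for which the characters are distinct and all $\phi(U(\rho,0))$ are nonzero.

Apply Lemma~\ref{good} with $B$ equal to the number of groups. Divide the relations by the value at $P$ of a group of largest modulus, and pass to a convergent subsequence. We obtain a nontrivial linear relation between $B$ distinct characters on $\{0,\dots,B\}^2$, which is impossible. \qed

\section{Reduced Sums in the Ordinary Case}

Again suppose that the sum of a nonempty reduced family vanishes for large $n$. Let $\K$ be a number field, of degree $d_\K$, containing the finitely many constants that occur. We use large primes $\ell$ that split completely in $\K$, and we fix an embedding $\K\subset\Q_\ell$ with valuation $\nu$. By adjoining roots of unity to $\K$, we ensure that $\ell\equiv1$ modulo the denominators of all rational parameters. For large $\ell$, the fixed nonzero constants are units. We write $\ee(t)=\exp(2\pi\ii t)$, also for $t\in\Q_\ell/\Z_\ell$.

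Let $G_i$ and $\bar G_i$ be the products of factorials in $H_i$ and $\bar H_i$. With sums taken over their factors, put
$$\mu_i=\sum e\lambda,\qquad\Delta_i(\xi)=\sum e\lceil\lambda(\xi)-c\rceil\quad(\xi\in\R^2).$$
Such step functions go back to Landau; see \cite{Chr} for rising factorials. The function $\Delta_i$ jumps along the {\it walls} $\lambda(\xi)\in c+\Z$, each of which belongs to exactly one factor. Hence $\Delta_i$ determines $\bar G_i$ for $i\in\A$. Since $-c\equiv c(\ell^s-1)\pmod{\ell^s}$, counting the factors divisible by $\ell^s$ gives
\begin{equation}\label{level}
\nu(G_i(P))=\sum_{s\ge1}\ \sum e\Big\lceil\frac{\lambda(P)+d+c}{\ell^s}-c\Big\rceil,
\end{equation}
and likewise for $\bar G_i$. We call the inner sum the term of {\it level} $s$. It equals $\Delta_i(P/\ell^s)$ unless $P/\ell^s$ is within $O(\ell^{-s})$ of a wall. It increases by $\mu_i(w)$ when $P$ is increased by $\ell^sw$ with $w\in\Z^2$.

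A pole $\vt$ is called {\it dependent} if $\vt=g_1\eta+g_2x+\gamma$ with $g_1,g_2\in\Q$ and $\gamma\in\F$, and {\it independent} otherwise. We first dispose of linear poles.

\begin{lem}\label{line}
No pole of the family is a linear polynomial.
\end{lem}
\pf Suppose that $\eta=\sigma x+\tau$, so that $\sigma\notin\Q$. Let $d_0$ be a common denominator of the numbers $g_1,g_2$ of the dependent poles. We may choose $\ell$ so that none of the irrational constants $\gamma$ is congruent modulo $\ell$ to $z/d_0$ with $z\in\Z$ and $|z|\le\ell/\log^2\ell$. Indeed, by taking norms, each $z$ excludes only $O(1)$ primes in $[X,2X]$, whereas $\gg X/\log X$ primes there split.

Put $N=\ell/\log^3\ell$ and $B=\ell^{1-1/d_\K}$. The lattice $\Lambda=\{(w_1,w_2)\in\Z^2:w_2\equiv\sigma w_1\bmod\ell\}$ has index $\ell$. By taking norms, its nonzero vectors have length $\gg\ell^{1/d_\K}$, so it has a basis of length $O(B)$. Fix a compact interval $J'\subset J$ of positive length and let
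$$\Omega=\{(n,k)\in\Z^2:\ N\le n\le2N,\ k/n\in J',\ k\equiv\eta(n)\bmod\ell\}.$$
Then $|\Omega|\asymp N^2/\ell$. Translation by a basis vector keeps almost all points of $\Omega$ inside $\Omega$, where ``almost all'' allows $o(|\Omega|)$ exceptions.

We claim that, for almost all $P=(n,k)\in\Omega$, all summands $T_j(n,k')$ other than the $T_i(P)$, $i\in\A$, lie in $\Z_\ell$. The factorials are units, since $N=o(\ell)$. Dependent poles are excluded by $(*)$ if $\gamma\in\Q$, and by the choice of $\ell$ otherwise. Consider the curve of an independent pole modulo $\ell$. It is absolutely irreducible, and $h_1x+h_2\eta(x)+h_3y$ is nonconstant on it for nonzero integer vectors $h=O(\log^3\ell)$. This follows by taking norms, also when the curve is a line. The sum of $\ee((h_1x+h_2\eta(x)+h_3y)/\ell)$ over the curve is therefore $O(\sqrt\ell)$ by the Weil--Bombieri bound \cite{Bom}. Majorizing a box by Fej\'er kernels, we find that $x,\eta(x),y$ all have residues $O(N)$ at only $O(N^3/\ell^2+\sqrt\ell)=o(|\Omega|)$ points. This proves the claim.

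Multiplying the vanishing sum by a power of $p(P)$, we get a nontrivial relation
$$\sum_if_i(n)\bar H_i(P)\equiv0\pmod\ell\qquad\mbox{for almost all }P\in\Omega,$$
where the $f_i$ are rational functions modulo $\ell$ of degree $O(B)$. For $w\in\Lambda$, the quotient $\bar H_i(P+w)/\bar H_i(P)$ restricts on the line to a nonzero rational function modulo $\ell$ of degree $O(|w|)$. Divide the relation by one of its terms, and subtract the translate by a basis vector. If the result has a nonzero coefficient, it is a shorter relation of the same kind. A relation with one term is impossible, so this process must stop. We obtain distinct $i,j\in\A$ and $f\ne0$ of degree $O(B)$ such that $H=\bar H_i/\bar H_j$ satisfies
\begin{equation}\label{cob}
H(P+w)/H(P)=f(x)/f(x+w_1)
\end{equation}
as rational functions on the line modulo $\ell$. This holds for both basis vectors, and hence for all $w\in\Lambda$.

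If $\bar G_i=\bar G_j$, then $w=(\ell,0)$ and $w=(0,\ell)$ give $\alpha_i\equiv\alpha_j$ and $\beta_i\equiv\beta_j$, which is false for large $\ell$. Otherwise compare orders in \eqref{cob} at an integer point $P=(n,k)$ of the line modulo $\ell$. The order of the left side is the increment of the level-one term of $\bar G_i/\bar G_j$. Thus ${\rm ord}_nf+(\Delta_i-\Delta_j)(P/\ell)$ is constant for such points away from the walls. Since $\Delta_i-\Delta_j$ is not constant, ${\rm ord}_nf\ne0$ whenever $P/\ell$ lies in a certain disc of fixed radius. So $f$ has $\gg\ell$ zeros and poles, contradicting its degree. \qed

From now on all poles are nonlinear. Dividing by a power of $n!$, we may assume that
$$\min\{\mu_j(1,\rho):\ j\mbox{ a member},\ \rho\in\overline{J_j}\}=0.$$
Call $j$ {\it balanced} if $\mu_j=0$. For fixed $\ell$ and $k'\in I_j(n)$, formula \eqref{level} and a bound for the norm of the denominator give
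\begin{equation}\label{crude}
\nu(T_j(n,k'))\ge\mu_j(n,k')/(\ell-1)-O(\log n).
\end{equation}
We shall choose $(i_0,\eta)$ according to whether a balanced member exists. The following preparations apply to any choice.

Expand all poles in $\K[[x-x_0]]$ at an algebraic point $x_0$, enlarging $\K$ if necessary. Since $\eta'$ is nonconstant, we may assume that $\eta'(x_0)\notin\Q$. By avoiding finitely many points, we also arrange the following at $x_0$. The leading coefficients of the denominators are nonzero, distinct poles have distinct values, $\eta''\ne0$, no pole has derivative equal to an endpoint of a $J_j$, and the $r_i(x,\eta)$ are finite and nonzero. For large $\ell$, the poles lie in $\Z_\ell[[x-x_0]]$ by Hensel's lemma. For $n\equiv x_0\pmod\ell$, at most one pole $\vt$ has $\nu(k'-\vt(n))>0$ for a given $k'$.

Choose $\xi_0>0$ so small that no two walls meet in the strip $0<\xi_1\le\xi_0$, and that $\xi_0\lambda(1,\rho)<c$ for every factor of every $G_j$ and all $\rho\in\overline{J_j}$. A {\it square} means a closed axis-parallel square that meets no wall. We use finitely many squares, chosen independently of $\ell$ and shrunk to a common side $\epsilon<1/2$. Let $B_*$ be a square in the sector $0<\xi_1<\xi_0$, $\xi_2/\xi_1\in J$. Every $\Delta_i$ with $i\in\A$ vanishes on it.

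Let $P_0\in\{0,\dots,\ell-1\}^2$ be congruent to $(x_0,\eta(x_0))$. A point is {\it admissible} for a sequence of squares $B_1,\dots,B_m$ if it has the form
$$P=(n,k)=P_0+\ell P_1+\dots+\ell^mP_m,\qquad P_s\in\Z^2\cap\ell B_s.$$
Then $P/\ell^{s+1}$ is within $O(1/\ell)$ of $B_s$ modulo $\Z^2$. If $B_m=B_*$, the levels above $m$ vanish for all summands with this $n$. The next proof uses $L^1$ bounds for Fourier transforms of sets with restricted digits, a method familiar from \cite{May}.

\begin{lem}\label{digits}
Let $\ell$ be large, let $m$ be large in terms of $\ell$, and let $m\le M\le1.1m$. For any $B_1,\dots,B_m$, each class of $\Z^2$ modulo $\ell-1$ contains at least $(\epsilon\ell/2)^{2m}\ell^{-M-3}$ admissible points with $\nu(k-\eta(n))=M$.
\end{lem}
\pf Write $P=P_0+\ell(t,t')$, and choose the digits independently and uniformly. The congruence $k\equiv\eta(n)+\ell^M\pmod{\ell^{M+1}}$ reads $t'\equiv Y(t)\pmod{\ell^M}$, where
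$$Y(t)=Y_0+Y_1t+\ell Y_2t^2+\ell^2Y_3t^3+\cdots,\qquad Y_s\in\Z_\ell.$$
Here $Y_1\equiv\eta'(x_0)$ and $Y_2$ is a unit. It suffices to show that this congruence and the given class occur together with probability at least $\frac13\ell^{-M}(\ell-1)^{-2}$.

The function $\varphi(\theta)=\mathbb E\,\ee(\theta t)$ is a product $\prod_{s=1}^m\varphi_s(\ell^{s-1}\theta)$ with $|\varphi_s(\theta)|\le\min(1,(\epsilon\ell\|\theta\|)^{-1})$, where $\|\cdot\|$ is the distance to $\Z$. Summing over the digits of $a$ one at a time, we get
\begin{equation}\label{L1}
\sum_{a\bmod\ell^j}|\varphi(\theta+a/\ell^j)|\le L^j\ell^{\max(0,j-m)}\le(L\ell^{1/10})^j\qquad(j\le M),
\end{equation}
with $L=O_\epsilon(\log\ell)$. The same holds for the corresponding function $\tilde\varphi$ of $t'$.

If $\ell\nmid b$, the normalized Fourier coefficients of $t\mapsto\ee(bY(t)/\ell^j)$ have modulus at most $\ell^{(1-j)/2}$. Indeed, $Y(t+w)-Y(t)$ is a constant plus $\ell w$ times an isometry of $\Z_\ell$. So only the shifts $w\equiv0\pmod{\ell^{j-1}}$ contribute to the squared modulus.

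By orthogonality, $\ell^M(\ell-1)^2$ times the probability is a sum of the quantities
$$\Sigma_j(\theta,\theta')=\sum_{b\in(\Z/\ell^j)^*}\tilde\varphi(\theta'-b/\ell^j)\;\mathbb E\,\ee\big(\theta t+bY(t)/\ell^j\big),$$
with coefficients of modulus one. Here $0\le j\le M$, and $\theta,\theta'$ run through the multiples of $1/(\ell-1)$ modulo $1$. The main term is $\Sigma_0(0,0)=1$. For $j\ge2$, the two preceding estimates give $|\Sigma_j|\le(L^2\ell^{-1/20})^j$. The sum of these bounds is less than $1/4$ for large $\ell$. Next,
$$|\Sigma_1(0,0)|\le\epsilon^{-2}\sum_{b\ne0}|b|^{-1}|b'|^{-1},$$
where $b$ and $b'\equiv bY_1$ are least absolute residues modulo $\ell$. Since $\eta'(x_0)$ is irrational, $\max(|b|,|b'|)\gg\ell^{1/d_\K}$. By the Cauchy--Schwarz inequality, this term is also less than $1/4$ for large $\ell$.

Finally, fix $\ell$ and $(\theta,\theta')\ne(0,0)$. Each digit $s>j$ contributes to $\Sigma_j$ the factor $\varphi_s(\theta)\tilde\varphi_s(\theta')$, whose modulus is bounded away from $1$. So $\Sigma_j\to0$ as $m\to\infty$, and $\sum_j|\Sigma_j|\to0$ by dominated convergence. \qed

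\begin{lem}\label{nocancel}
Let $\emptyset\ne\B\subseteq\A$ have a common $\mu_i$, and let $B$ be a square on which the $\Delta_i$, $i\in\B$, agree. For large $\ell$, there are squares $B_1,\dots,B_{s_0}$, taken from a finite list independent of $\ell$, and a class modulo $\ell-1$ with the following property. Every point $P$ of this class that is admissible for $B_1,\dots,B_{s_0},B,\dots,B,B_*$ satisfies
\begin{equation}\label{nc}
\nu\Big(\sum_{i\in\B}r_i(P)\bar H_i(P)\Big)=\min_{i\in\B}\nu(\bar G_i(P)).
\end{equation}
The same holds at every point congruent to $P$ modulo $\ell(\ell-1)$ at which the quotients $\bar G_i/\bar G_j$ have the same valuations as at $P$.
\end{lem}
\pf For each pair with $\bar G_i\ne\bar G_j$, put on the list a square on which $\Delta_i\ne\Delta_j$. Since $\mu_i=\mu_j$, formula \eqref{level} shows that $\nu(\bar G_i(P)/\bar G_j(P))$ is $\sum_{s\le s_0}(\Delta_i-\Delta_j)(B_s)$ plus a number depending only on $P_0$. We choose the multiplicities of the squares outside finitely many hyperplanes, so that all these valuations are nonzero.

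The minimum in \eqref{nc} is then attained by a single product $\bar G$. The pairs $(\alpha_i,\beta_i)$ with $\bar G_i=\bar G$ are distinct modulo $\ell$, and the $r_i(P_0)$ are units. By independence of characters, the sum of $r_i(P_0)\alpha_i^n\beta_i^k$ over these $i$ is a unit on some class modulo $\ell-1$. \qed

In the next two proofs, $\ell$ is a fixed large prime, $m\to\infty$, and implied constants may depend on $\ell$. Let $e_*$ be the largest order of a pole in the family.

\begin{lem}\label{flat}
The family has no balanced member.
\end{lem}
\pf Suppose it has one. For balanced $j$, let $\delta_j$ be the minimum of the periodic function $\Delta_j$ on the strip $0<\xi_1<\xi_0$, off the walls. Then $\delta_j\le0$. Among the balanced members $j$ and their poles, of order $e$ say, maximize first $e-\delta_j$ and then $e$. Let $(i_0,\eta)$ be the resulting choice, with values $e,\delta$. Choose a square $B$ in the strip on which $\Delta_{i_0}=\delta$. Let $\B$ consist of the balanced $i\in\A$ with $e_i=e$ and $\Delta_i(B)=\delta$.

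Put $A=2\lfloor\omega m\rfloor$ and $M=m+A$. Here $\omega>0$ is small and independent of $\ell$, and in particular $A\le m/(10e_*)$. Lemmas~\ref{digits} and \ref{nocancel} give $\gg(\epsilon/2)^{2m}\ell^{m-A}$ points $P=(n,k)$, with distinct $n$, such that $\nu(k-\eta(n))=M$ and
\begin{equation}\label{mainterm}
\nu\Big(\sum_{i\in\B}T_i(P)\Big)=m\delta-eM+O(1).
\end{equation}
We claim that one of them has the following properties for every $j$, every pole $\vt$ of $R_j$ and every $k'\in I_j(n)$.
\begin{itemize}
\item[(a)] $\nu(k'-\vt(n))\le m+A/2$, unless $j\in\A$, $\vt=\eta$ and $k'=k$.
\item[(b)] $\nu(k'-\vt(n))\le m/(2e_*)$ if $|k'-\rho n|\le m^2$ for an endpoint $\rho$ of $J_j$.
\end{itemize}

The map $\vt-\rho x$ is an isometry on $x_0+\ell\Z_\ell$. So (b) fails for only $O(m^2\ell^{m-2A})$ values of $n$.

If $\vt$ is dependent, then $k'-\vt(n)\equiv k'-g_1k-g_2n-\gamma\pmod{\ell^M}$. For rational $\gamma$, the right side is nonzero by $(*)$, apart from the stated exception, and so it has valuation at most $m+O(1)$. For irrational $\gamma$ we use Ridout's $\ell$-adic form of Roth's theorem \cite[Section 6.2]{BG}: an algebraic irrational $\gamma'\in\Q_\ell$ satisfies $\nu(z-\gamma')\le(1+o(1))\log_\ell|z|$ for integers $z$ with $|z|\to\infty$. This gives the bound $m+o(m)$.

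Suppose (a) fails for an independent $\vt$. Then $n/\ell^M$ and $\eta(n)/\ell^M$ are $O(\ell^{-A})$ modulo $1$, and $\ell^{A/2}\vt(n)/\ell^M$ is $O(\ell^{-A/2})$ modulo $1$. Using Fej\'er kernels, we bound the number of such $n$ by $O(\ell^M(\ell^{-5A/2}+\Sigma))$. Here $\Sigma$ is the largest modulus of the mean of $\ee(\phi(n)/\ell^M)$ over $x_0+\ell\Z_\ell$, for
$$\phi=h_1x+h_2\eta+h_3\vt,\qquad0\ne h\in\Z^3,\quad h=O(\ell^A).$$
Averaging over translations by multiples of $\ell^{\lceil M/2\rceil}$ bounds this mean by the relative measure of the set where $\nu(\phi')\ge\lfloor M/2\rfloor$.

By independence, $\phi'$ is a nonzero algebraic function. It has at most $d_1$ zeros, counted with multiplicity, where $d_1\ge1$ is independent of $h$ and $\ell$. So one of its first $d_1+1$ Taylor coefficients is nonzero, and by taking norms its valuation is at most $d_\K A+O(1)$. By Weierstrass preparation, $\phi'(x_0+\ell t)$ is the product of a power $\ell^b$ with $b\le d_\K A+O(1)$, a unit, and a monic polynomial of degree at most $d_1$. Hence $\Sigma\ll\ell^{-(M/2-d_\K A)/d_1}\ll\ell^{-5A/2}$ for small $\omega$.

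Thus (a) or (b) fails for only $O(\ell^{m-3A/2})$ values of $n$. The claim follows if $\ell^\omega>4/\epsilon^2$. We now show that at such a point every other summand has larger valuation than \eqref{mainterm}.

Let $j$ be balanced. At all but $O(1)$ levels $s\le m$, the fractional part of $n/\ell^s$ lies in a fixed compact subset of $(0,\xi_0)$. So $(n,k')/\ell^s$ is near at most one wall, and the level term is at least $\delta_j$. Unless $j\in\A$ and $k'=k$, property (a) gives
$$\nu(T_j(n,k'))-(m\delta-eM)\ge m\big[(e-\delta)-(e'-\delta_j)\big]+(e-e'/2)A-O(1),$$
where $e'$ is the order of a pole of $R_j$. Either the bracket is at least $1$, or it is $0$ and $e'\le e$. In both cases the right side tends to infinity. For balanced $j\in\A\setminus\B$ and $k'=k$, the difference is
$$m\big[(e-\delta)-(e_j-\Delta_j(B))\big]+(e-e_j)A+O(1).$$
Here the bracket is at least $1$, or it is $0$ and $e_j<e$. So this also tends to infinity.

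Let $j$ be unbalanced. By \eqref{crude}, we need only consider $|k'-\rho n|\le m^2$, where $\rho$ is an endpoint with $\mu_j(1,\rho)=0$. The levels with $\ell^s\le m^3$ contribute at least $-O(\log m)$. At higher levels, the choice of $\xi_0$ shows that each ceiling in \eqref{level} equals $\lambda(1,\rho)\lfloor n/\ell^s\rfloor$, so the level term is $0$. By (b), the valuation of the summand is at least $-m/2-O(\log m)$, whereas \eqref{mainterm} is at most $-m$.

Hence the whole sum has the finite valuation \eqref{mainterm}, a contradiction. \qed

\begin{theo}\label{othm}
In the ordinary case, the sum of a nonempty reduced family does not vanish for all large $n$.
\end{theo}
\pf By Lemmas~\ref{line} and \ref{flat}, it remains to treat a family with nonlinear poles and no balanced member. Call $j$ {\it active} if $\mu_j(1,\rho_j)=0$ at an endpoint $\rho_j$ of $J_j$. Active members exist by our normalization. For such $j$ put $z=\pm(k-\rho_jn)$, with the sign for which $z\ge-O(1)$ on the range. Then $\mu_j=b_jz$ with $b_j>0$. For a pole $\vt$ of $R_j$ put $\vt^\circ=\pm(\vt-\rho_jx)$.

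By the multiplication formula, $\bar G_j(n,\rho_jn)$ is the $n$-th power of a positive rational number times a product $F_j(n)=\prod[c]_n^e$, with distinct $c\in(0,1]$ and $\sum e=0$. Distinct $F_j$ have distinct periodic step functions. So there is a finite sequence of closed intervals in $(0,1)$, avoiding the jumps, over which the values of these step functions have distinct sums. Let $F$ be the $F_j$ with the least sum.

Choose an active $i_0$ with $F_{i_0}=F$ and a pole $\eta$ of $R_{i_0}$, and put $\rho=\rho_{i_0}$. Among the active $i\in\A$ with $\rho_i=\rho$ and $F_i=F$, first maximize $e_i$ and then minimize $b_i$. Let $\B$ be the resulting set, with values $e,b$.

Apply Lemmas~\ref{digits} and \ref{nocancel} with $B=B_*$ and $M=m+1$. We get $\gg(\epsilon^2\ell/4)^m$ points $P_*=(n_*,k_*)$ satisfying \eqref{nc}, whose $z$-coordinates satisfy $z_*\asymp\ell^m$. Since $\eta^\circ$ is an isometry, the $z_*$ are distinct, and $\eta^\circ(x_*)=z_*$ has a solution $x_*\equiv n_*\pmod{\ell^{m+1}}$. This solution is algebraic, of bounded degree and logarithmic height $O(m)$.

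An absolutely irreducible plane curve of degree at least two has $O(X^{3/5})$ integer points in a square of side $X$, by the theorem of Bombieri and Pila \cite{BP}. The same bound is trivial for a line not defined over $\Q$. Apply it with $X=O(m\ell^m)$ to the curves parametrized by $(\eta^\circ,\vt^\circ)$, and by $(\eta^\circ,\lambda(1,\rho_j)x+c)$ with $\lambda(1,\rho_j)>0$. The latter curves are not lines. Suppose one of the former is a rational line and has an integer point $(z_*,z)$ with $z\ge-O(1)$. Then its slope is positive and it defines an overlap, which must be the identity.

We may therefore choose $P_*$ so that the following holds for all active $j$. No factor $\lambda(1,\rho_j)x_*+c+t$, with $\lambda(1,\rho_j)>0$ and an integer $t=O(mz_*)$, is zero. Moreover $\vt^\circ(x_*)\ne z$ for integers $-O(1)\le z\le mz_*$, except when
\begin{equation}\label{hit}
j\in\A,\qquad\rho_j=\rho,\qquad\vt=\eta,\qquad z=z_*.
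\end{equation}
By the height bound, all these nonzero factors and differences have valuation $O(m)$.

We now construct $n$. Its first $z_*+1$ digits in base $\ell$ are chosen so that $\nu(n-x_*)=z_*$. The next digit is reserved to make $n\equiv n_*\pmod{\ell-1}$. The remaining digits, divided by $\ell$, run $Kz_*$ times through the chosen sequence of intervals. Each of the first $z_*+2$ levels contributes a bounded amount to $\nu(F_j(n))$. So, for a large constant $K$,
\begin{equation}\label{gap}
\nu(F_j(n))\ge\nu(F(n))+e_*z_*\qquad\mbox{if }F_j\ne F.
\end{equation}
Also $\log n\asymp z_*$ and $\nu(F(n))=O(z_*)$.

By \eqref{crude}, the summands of inactive members, and those with $z>mz_*$, have valuation $\gg mz_*$. For $z\le mz_*$, the quotient $G_j(n,k')/\bar G_j(n,\rho_jn)$ is formed from boundedly many blocks of consecutive factors, each factor having valuation $O(m)$. A block of length $t$ has valuation $t/(\ell-1)+O(m)$, so the quotient has valuation $b_jz/(\ell-1)+O(m)$. Outside the case \eqref{hit}, the summand thus has valuation at least $\nu(F(n))-O(m)$. In the case \eqref{hit} it is $T_j(P)$, where $P=(n,\rho n\pm z_*)$, and
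$$\nu(T_j(P))=\nu(F_j(n))+\Big(\frac{b_j}{\ell-1}-e_j\Big)z_*+O(m).$$
By \eqref{gap} and the choice of $\B$, for large $\ell$ the valuations of the $T_i(P)$, $i\in\B$, are smaller than those of all other summands.

It remains to see that these terms do not cancel. For $z=z_*$, the linear factors of $\bar G_i(n,k)/\bar G_i(n,\rho n)$ have valuation at most $m$ at $n_*$, by the choice of $\xi_0$. Since $n\equiv n_*\pmod{\ell^{m+1}}$, they have the same valuations at $n$. As $F_i=F$ on $\B$, the quotients $\bar G_i/\bar G_j$ have the same valuations at $P$ as at $P_*$. Also $P\equiv P_*\pmod{\ell(\ell-1)}$. Thus \eqref{nc} holds at $P$, and the whole sum is nonzero. \qed

\section{The Existence of Recurrences}\label{sec-main}

We can now state and prove the main result.

\begin{theo}\label{main}
Let $S$ be a linear combination of definite sums, in the ordinary case or in the $q$-case. The following are equivalent.
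\begin{itemize}
\item[\rm(1)] $S$ is holonomic.
\item[\rm(2)] In any decomposition as in Theorem~\ref{decomp}, all the reduced families are empty.
\item[\rm(3)] For some $D\ge1$, elementary operations transform every $S(Dn+r)$ into a combination of proper sums.
\end{itemize}
\end{theo}
\pf Suppose (1) holds. By Lemma~\ref{proper}, the sum of each reduced family in the decomposition is holonomic. By Lemma~\ref{shift} and Theorems~\ref{qthm} and \ref{othm}, the family is empty. Theorem~\ref{decomp} shows that (2) implies (3). Lemma~\ref{proper} and interlacing show that (3) implies (1). \qed

When the poles have no symmetries other than translations, the failure of Zeilberger's algorithm already proves that there is no recurrence.

\begin{coro}\label{single}
Consider a definite sum of $T=RH$ with nonempty slope interval. Suppose that every $g\in\G$ mapping an improper pole of $R$ to a pole of $R$ has the form $k\mapsto k+g_3$. If $T$ has no $Z$-pair, then the sum is not holonomic.
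\end{coro}
\pf Decompose $R$ into partial fractions. Shift the parts of $T$ in $k$ so that classes of poles differing by an integer translation coincide in $\W$. Add the parts and remove the proper part, obtaining a term $\tilde T$. Then $T-\tilde T$ is a difference in $k$ plus a proper term. So it has a $Z$-pair, and hence $\tilde T\ne0$. After trimming, the sums of $T$ and $\tilde T$ differ by proper sums. Every overlap of $\tilde T$ with itself is the identity. On a residue class of $n$ it therefore yields a reduced family with one member, and Theorem~\ref{main} applies. \qed

\section{Algorithms}

The proof of Theorem~\ref{decomp} is effective once we can solve $g\eta=\vt$ for given improper poles $\eta,\vt$. In the ordinary case this is linear algebra over $\Q$ in a finite extension of $\Q(x)$. In the $q$-case the divisors of $\eta$ and $x$ are independent, so the divisor of $\vt$ determines $g_1,g_2$ if they exist. It remains to test whether a constant $\gamma$ is special. If $\gamma$ has degree $s$ over $\Q(q,t_1,\dots,t_r)$, this holds exactly when its norm is $\pm q^j$ and $\gamma^s/q^j$ is a root of unity. The same test serves for condition (v).

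The input of the following algorithm is a linear combination $S$ of definite sums, together with an integer $n_0$ from which they are defined.
\begin{itemize}
\item[1.] Compute $D$ and the decompositions of $S(Dn+r)$, $0\le r<D$, as in Theorem~\ref{decomp}.
\item[2.] If some reduced family is nonempty, return ``no recurrence''.
\item[3.] Otherwise compute recurrences for the proper sums by Lemma~\ref{proper}, and combine them into a recurrence for $S$.
\end{itemize}
Each step is valid beyond a computable value of $n$, determined by finitely many linear inequalities and zeros of univariate polynomials in $x$.

\begin{theo}
In the ordinary case and in the $q$-case, there are algorithms that decide, for a linear combination $S$ of definite sums,
\begin{itemize}
\item[\rm(1)] whether $S$ is holonomic, producing a recurrence if it is;
\item[\rm(2)] whether $S(n)=0$ for all $n\ge n_0$;
\item[\rm(3)] whether $S$ agrees for large $n$ with a linear combination of univariate hypergeometric {\rm(}respectively $q$-hypergeometric{\rm)} terms.
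\end{itemize}
\end{theo}
\pf Part (1) follows from Theorem~\ref{main}. If $S$ is not holonomic, the answers to (2) and (3) are negative. Otherwise the recurrence reduces (2) to finitely many values of $S$. For (3), we compute the hypergeometric solutions of the recurrence by Petkov\v sek's algorithm \cite[Chapter 8]{PWZ} or its $q$-analogue \cite{APP}, and compare initial values. \qed

We close with two examples.

\medskip\noindent{\bf Example 1.} The summand of
$$\sum_{k=0}^n\frac{q^k(1+q^{n+1}+q^{k+2})}{(q^n+q^k+1)(q^n+q^{k+1}+1)\,[q]_k}$$
has no $Z$-pair by \cite[Example 2]{CHM}. Its poles $-(1+x)$ and $-(1+x)/q$ are related only by translations. By Corollary~\ref{single}, the sum satisfies no recurrence. In the ordinary case, the three sums
$$\sum_{k=0}^n\frac1{n^2+k^2},\qquad\sum_{k=0}^n\binom nk\frac1{nk+1},\qquad\sum_{k=0}^n\frac{k!}{n+k^2}$$
form a reduced family. The symmetry $k\mapsto-k$ is not an overlap, because $J=(0,1)$. So no nontrivial linear combination of them over $\overline\Q(n)$ is holonomic.

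\medskip\noindent{\bf Example 2.} In \eqref{intro}, the poles $(1\pm\ii)x/2$ are exchanged by $k\mapsto n-k$. The algorithm folds the range at $k=n/2$, the improper parts cancel, and only proper sums remain. In the same way, the roots of $y^2+2y+x$ are exchanged by $y\mapsto x/y$, and folding gives
$$\sum_{k=0}^n\frac{[q]_n}{[q]_k[q]_{n-k}}\cdot\frac{1+q^k}{2+q^k+q^{n-k}}=\frac12\sum_{k=0}^n\frac{[q]_n}{[q]_k[q]_{n-k}}.$$
The left side is therefore holonomic, although its summand has no $Z$-pair by the criterion of \cite{CHM}.

\end{document}
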